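# Exact collapse boundary and finite-time ejection of collisionally inhomogeneous Bose–Einstein condensates in a bichromatic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a one-dimensional condensate with Gaussian-modulated binary and three body interactions can collapse in a bichromatic lattice. Collapse is possible if and only if the supremum of the three body attraction is at least $3\pi^2/8$, whatever the lattice. On this boundary, a repulsive modulation produces a new type of singularity. The entire condensate, with finite energy, escapes to spatial infinity in a finite time $T$, while its width shrinks like $(T-t)^2|\ln(T-t)|$. We also obtain the localization threshold for an attractive modulation of large amplitude $\Gamma$. With binary interaction alone, the net attraction required grows like $\Gamma^{1/3}$. With three body interaction, the ground state window closes like $1/\Gamma$, with an explicit constant.

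## 1. Introduction

Optical potentials and Feshbach resonances allow both the trap and the interactions of a Bose–Einstein condensate (BEC) to be prescribed as functions of position. The mean field dynamics of a cigar-shaped BEC is then governed by the Gross–Pitaevskii (GP) equation
$$i\phi_t=-\tfrac12\phi_{xx}+V(x)\phi+g(x)|\phi|^2\phi+k(x)|\phi|^4\phi,\qquad \int|\phi|^2dx=1, \tag{1}$$
where $g$ and $k$ are the binary and three body couplings. After localization was observed in a bichromatic lattice [1], Cheng and Adhikari studied an inhomogeneous $g$ in that setting [2]. Sudharsan, Radha and Muruganandam [3] took Gaussian profiles for both couplings and computed stability diagrams. They found localized states when the constant and Gaussian parts nearly cancel, and reported spreading or collapse otherwise. These conclusions are numerical.

The rigorous theory starts from Weinstein's critical norm [4] and the stable collapse of Merle and Raphaël [5]. Collapse at exactly the critical norm has been constructed for a single critical power with a variable coefficient [6–8], and by Le Coz, Martel and Raphaël for two attractive powers with constant coefficients [9]. In all these constructions the solution concentrates at a finite point where the attraction is maximal. A repulsive Gaussian leaves no such point. Cubic–quintic ground states in a confining trap are treated in [10].

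Our main result, Result 4, is a necessary and sufficient condition for collapse in the model of [3], including the borderline cases. To our knowledge, it gives the first finite-energy solution of a GP equation with smooth bounded coefficients whose whole norm reaches infinity in finite time.

In sec. 2 we describe the model and solve its variational problem. In sec. 3 we treat the binary interaction alone and then both interactions. Sec. 4 contains our conclusions.

## 2. Model and evolution equation

Following [3], we take
$$V=\sum_{i=1}^2A_i\sin^2(\alpha_ix),\qquad g=\gamma_0+\gamma_1G,\qquad G=e^{-x^2/2},\qquad k=\sigma g.$$
The constants $A_i\ge0$, $\alpha_i$ and $\sigma\ge0$ are arbitrary; in [3], $\sigma$ is $0$ or $0.1$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle u,v\rangle=\mathrm{Re}\int u\bar v$, and $f=f_1+if_2$. Positive constants $c,C$ may change from line to line.

Equation (1) is locally well posed in $H^1$ [11]. It conserves the norm and the energy
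$$E=\int\left(\tfrac12|\phi_x|^2+V|\phi|^2+gF\right),\qquad F=\tfrac12|\phi|^4+\tfrac\sigma3|\phi|^6.$$
*Collapse* means a finite lifespan, at the end of which $\|\phi_x\|\to\infty$. For a smooth weight $a$, the current $j=\mathrm{Im}\,\bar\phi\phi_x$ satisfies
$$\frac{d}{dt}\int aj=\int a_x\left(|\phi_x|^2+\tfrac g2|\phi|^4+\tfrac{2k}3|\phi|^6\right)-\tfrac14\int a_{xxx}|\phi|^2-\int a\left(V'|\phi|^2+g'F\right)+\int a_tj. \tag{2}$$

Let $\kappa=3\pi^2/8$. The function $R(y)=(\pi\cosh y)^{-1/2}$ solves $-\frac12R''+\frac18R=\kappa R^5$, and
$$\|R\|=1,\quad \int R^4=\frac2{\pi^2},\quad \int R^6=\frac1{2\pi^2},\quad \mu:=\int y^2R^2=\frac{\pi^2}4,\quad \int y^2R^6=\frac{\pi^2-8}{8\pi^2}.$$
The sharp Gagliardo–Nirenberg inequality [4] reads
$$E_c(u):=\tfrac12\|u'\|^2-\tfrac\kappa3\int|u|^6\ge0\qquad(\|u\|\le1). \tag{3}$$
We also use its standard compactness property: if $u_n\ge0$, $\|u_n\|\le1$, $\|u_n'\|=\|R'\|$ and $E_c(u_n)\to0$, then translates of $u_n$ converge to $R$ in $H^1$. Applying (3) to $u\exp(i\tau\int^xa)$ for all real $\tau$ gives Banica's inequality [12],
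$$\left|\int aj\right|\le\sqrt{2E_c(u)}\,\|au\|. \tag{4}$$

We define
$$\delta=-\inf g,\qquad \delta_c=\kappa/\sigma\quad(\delta_c=\infty\text{ if }\sigma=0),\qquad \Gamma=-\gamma_1.$$
Thus $\delta=-(\gamma_0+\gamma_1)$ if $\gamma_1\le0$, and $\delta=-\gamma_0$ if $\gamma_1>0$. For $\|u\|\le1$, inequality (3) and $\|u\|_\infty^2\le\|u'\|$ give
$$E(u)\ge\tfrac12(1-\delta_+/\delta_c)\|u'\|^2-\tfrac12\delta_+\|u'\|,\qquad\delta_+=\max(\delta,0). \tag{5}$$

Let $E_0\ge0$ be the bottom of the spectrum of $-\frac12\partial_x^2+V$. There is a positive solution at this energy, and its logarithmic derivative $p$ satisfies $p'+p^2=2(V-E_0)$. Since $p$ is defined for all $x$, we have $p^2\le2\|V\|_\infty$. Put
$$\mathcal E(u)=E(u)-E_0\|u\|^2=q(u)+\int gF,\qquad q(u)=\tfrac12\|u'-pu\|^2.$$
For $\Gamma\ge0$, $\mathcal E$ takes negative values on the unit ball exactly when $\delta$ exceeds
$$\delta_*(\Gamma)=\inf_{0<\|u\|\le1}\frac{q(u)+\Gamma\int(1-G)F}{\int F}.$$
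Since $\mathcal E(|u|)\le\mathcal E(u)$, we may take $u\ge0$ in variational estimates.

We first show that bound states are narrow when $\Gamma$ is large. Suppose $\mathcal E(u)\le0$, $0<\|u\|\le1$, $\delta\le C\Gamma^{1/3}$ and $F\le Cu^4$. Then
$$I:=\int u^4\ge c\,\Gamma^{1/3}. \tag{6}$$
Indeed, $q\le C\Gamma^{1/3}I$ and $\int(1-G)u^4\le C\Gamma^{-2/3}I$. Nine tenths of $I$ therefore comes from $|x|\le\rho=C'\Gamma^{-1/3}$, so $u$ varies by at least $c(I/\rho)^{1/4}$ on $|x|\le2\rho$. On that interval $\int u'^2\ge cI^{1/2}\rho^{-3/2}$, while $\int p^2u^2\le C(I\rho)^{1/2}$. Hence $q\ge c(I\Gamma)^{1/2}$, which gives (6).

If $\|u'\|$ stays bounded, then $F\le Cu^4$ and $I\le C$ automatically. So the first three hypotheses alone force $\|u'\|\to\infty$ as $\Gamma\to\infty$.

A *ground state* is a minimizer of $E$ on $\|u\|=1$.

**Result 1.** *Let $\delta<\delta_c$.*

*(a) There is no ground state if $\gamma_1>0$, or if $\gamma_1\le0$ and $\delta<\delta_*$.*

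*(b) If $\gamma_1\le0$ and $\delta>\delta_*$, then $\mathcal E$ attains a negative minimum $e$ on $\|u\|\le1$. All minimizers have norm one, and so are ground states, under any one of these conditions: $\sigma=0$; $\gamma_0\le0$; $|e|>\|V\|_\infty/288$; $\Gamma$ sufficiently large. In these cases, if $\gamma_1<0$, the set of ground states is orbitally stable.*

*Proof.* (a) By Dirichlet's approximation theorem there are $d_n\to\infty$ with $V(\cdot+d_n)\to V$ uniformly. If $\gamma_1>0$, then $E(u(\cdot-d_n))\to E(u)-\gamma_1\int GF<E(u)$.

If $\delta<\delta_*$, then $\mathcal E>0$ on the unit sphere. Take a compactly supported normalized function with small $q$. A normalized sum of $M$ distant translates of it by the $d_n$ has small $q$ and interaction energy $O(1/M)$. The infimum is therefore zero and is not attained.

(b) Minimizing sequences are bounded by (5). Suppose first that $\gamma_0\le0$. Then $g<0$, and scaling the amplitude gives $\mathcal E(u)>e\|u\|^2$ for $0<\|u\|<1$. By the Brezis–Lieb lemma, a weak limit $u$ of a minimizing sequence satisfies $e\ge\mathcal E(u)+e(1-\|u\|^2)$. A nonzero weak limit is thus a minimizer of norm one.

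To obtain one, replace $\hat u$ by $|\hat u|$ (Fourier rearrangement [13]). This preserves $\|u\|$ and $\|u'\|$. It does not raise $\mathcal E$, because $-g$ and $\cos2\alpha_ix$ have nonnegative Fourier transforms. Afterwards $u(0)=\|u\|_\infty$, which stays away from zero because $e<0$.

If $\gamma_1<0$, no minimizing sequence tends weakly to zero. Otherwise $e$ would be at least the infimum for $\gamma_1=0$. That infimum is either zero or attained, and in both cases it exceeds $e$.

If $\gamma_0>0$, then $\mathcal E$ is weakly lower semicontinuous, so weak limits are minimizers. Suppose a minimizer $u\ge0$ has $\|u\|<1$. Its Euler–Lagrange equation then has no multiplier. We test it with $(\frac12-\frac\tau6)u$, where $\tau=\sigma u^2/(1+\sigma u^2)$. With $d=u'-pu$ this gives
$$\mathcal E(u)=\int\left[\tfrac14+\tfrac\tau{12}+\tfrac{\tau(1-\tau)}6\right]d^2+\tfrac16\int\tau(1-\tau)pud\ \ge\ \tfrac14\|d\|^2-\tfrac1{24}\|p\|_\infty\|d\|.$$
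Since $e<0$, this requires $\sigma>0$, $|e|\le\|V\|_\infty/288$ and $\|u'\|\le\frac76\|p\|_\infty$. The last bound is impossible for large $\Gamma$, by (6).

In the stated cases with $\gamma_1<0$, every minimizing sequence therefore has a subsequence converging in $L^2$, and hence in $H^1$. This implies orbital stability [14]. ∎

## 3. Analytical study

### 3.1. Effect of the inhomogeneous binary interaction ($k=0$)

**Result 2.** *If $\sigma=0$, no solution collapses. As $\Gamma\to\infty$,*
$$\delta_*(\Gamma)\sim c_*\Gamma^{1/3},\qquad c_*=\inf_{\|v\|=1}\frac{\|v'\|^2+\frac12\int y^2|v|^4}{\int|v|^4},\qquad 0.91<c_*<1.03.$$

*Proof.* The first claim follows from (5). Put $u=\Gamma^{1/6}v(\Gamma^{1/3}x)$ and $\delta=d\,\Gamma^{1/3}$ with $d$ fixed. Then
$$2\Gamma^{-2/3}\mathcal E(u)=\|v'\|^2+\int\Gamma^{2/3}\left[1-G(\Gamma^{-1/3}y)\right]v^4-d\int v^4+o(1).$$
If $d>c_*$, a fixed trial function makes this negative.

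Conversely, suppose it is negative along a sequence $\Gamma\to\infty$. Then $v$ is bounded in $H^1$, and $\int v^4\ge c$ by (6). The weighted term makes $v^4$ tight. A subsequence therefore converges in $L^4$ to a nonzero function of norm at most one, and Fatou's lemma gives $d\ge c_*$.

For the numerical bounds let $I=\int v^4$. The sharp inequality $3I^2\le\|v'\|^2$ and Carlson's inequality $4\pi^2I\int y^2v^4\ge1$ give $c_*\ge\frac92(12\pi^2)^{-1/3}$. Dilates of $(1+y^2)^{-1}$ give $c_*\le\frac3{10}(2\pi)^{2/3}$. ∎

### 3.2. Effect of inhomogeneous binary and three body interactions together

From now on $\sigma>0$.

**Result 3.** *As $\Gamma\to\infty$, the ground state window $\delta_*<\delta<\delta_c$ has width*
$$\delta_c-\delta_*(\Gamma)\sim\frac W\Gamma,\qquad W=\frac{81\pi^4}{8(\pi^2-8)\sigma^4}.$$

*Proof.* Let $\delta=\delta_c-W'/\Gamma$ with $W'>0$, and let $u=\lambda^{-1/2}v(x/\lambda)$. Then
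$$\mathcal E(u)=\frac{E_c(v)}{\lambda^2}+\frac{\sigma W'}{3\Gamma\lambda^2}\int v^6-\frac\delta{2\lambda}\int v^4+\Gamma\int[1-G(\lambda y)]\left(\frac{\sigma v^6}{3\lambda^2}+\frac{v^4}{2\lambda}\right)+O(1).$$
For $v=R$ and $\lambda=1/(z\Gamma)$, the ratio $\mathcal E/\Gamma$ tends to
$$\frac{\sigma W'}{6\pi^2}z^2-\frac{\delta_c}{\pi^2}z+\frac{\sigma(\pi^2-8)}{48\pi^2}. \tag{7}$$
This takes negative values exactly when $W'<W$.

Conversely, suppose $\mathcal E(u)<0$ along $\Gamma\to\infty$, and fix $\lambda$ by $\|v'\|=\|R'\|$. By (6), $\lambda\to0$. Hence $E_c(v)\to0$, and translates of $v$ converge to $R$. Symmetric decreasing rearrangement and Fatou's lemma give
$$\liminf\lambda^{-2}\int[1-G(\lambda y)]v^6\ge\tfrac12\int y^2R^6.$$
So $\mathcal E/\Gamma$ is bounded below by a quadratic in $z=1/(\lambda\Gamma)$ whose coefficients tend to those of (7). Therefore $W'\le W$. ∎

**Result 4 (main result).** *Equation (1) has a collapsing solution if and only if $\delta\ge\delta_c=3\pi^2/(8\sigma)$. More precisely:*

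*(a) If $\delta<\delta_c$, all solutions are global and bounded in $H^1$.*

*(b) If $\delta>\delta_c$, a nonempty open set of normalized $H^1$ data collapses.*

*(c) If $\delta=\delta_c$, there is an $H^1$ solution with finite lifespan $T$ such that*
$$\int\left|\,|\phi(x,t)|^2-\frac1{\pi\lambda(t)}\,\mathrm{sech}\frac{x-X(t)}{\lambda(t)}\right|dx\to0\qquad(t\to T),$$
*where*
$$X\sim2\sqrt{|\ln(T-t)|},\qquad \lambda\sim\frac3{8\sigma}(T-t)^2|\ln(T-t)|\qquad\text{if }\gamma_1>0, \tag{8}$$
$$X=0,\qquad \lambda^3\sim\frac{27}{4\pi^2\sigma}(T-t)^2\qquad\text{if }\gamma_1\le0. \tag{9}$$

Part (a) follows from (5). Part (b) adapts the local virial method of [5], whose robustness is remarked on in [7, 9]. For $V=\gamma_1=0$, the law (9) is due to [9]. The rest of this section proves (b) and (c).

#### 3.2.1. Equations for a narrow condensate

Let $\Lambda=\frac12+y\partial_y$, and define
$$L_+=-\tfrac12\partial_y^2+\tfrac18-5\kappa R^4,\qquad L_-=-\tfrac12\partial_y^2+\tfrac18-\kappa R^4.$$
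Then $L_+\Lambda R=-R/4$, $L_-(yR)=-R'$ and $L_-(y^2R)=-2\Lambda R$. We use two published facts, written in our units.

**(W)** [15]. The form $\mathcal L(f)=\langle L_+f_1,f_1\rangle+\langle L_-f_2,f_2\rangle$ is nonnegative for $f_1\perp R$, with null directions $\Lambda R$, $R'$ and $iR$. Consequently, for even $\Phi$ with $\langle\Phi,\Lambda R\rangle\ne0$,
$$\mathcal L(f)\ge c\|f\|_{H^1}^2\quad\text{if } f_1\perp R,\,yR,\,\Phi\ \text{ and }\ f_2\perp\Lambda^2R.$$

**(MR)** The spectral property, proved in one dimension in [5]. If $f_1\perp R,\Lambda R,yR$ and $f_2\perp\Lambda R,\Lambda^2R,R'$, then
$$\mathcal H(f):=\tfrac12\|f'\|^2+\kappa\int yR^3R'(10f_1^2+2f_2^2)\ge c\left(\|f'\|^2+|f(0)|^2\right).$$

Without the orthogonality conditions, both bounds hold after subtracting $C$ times the squares of the corresponding scalar products.

We write a solution $u$ that is locally close to a narrow copy of $R$ as
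$$u=\beta e^{i\theta}\lambda^{-1/2}v(y),\qquad y=\frac{x-\xi}\lambda,\qquad v=e^{-iby^2/2}w=e^{-iby^2/2}R+\varepsilon,\qquad w=R+f.$$
The amplitude $\beta$ is specified below. The implicit function theorem fixes $C^1$ parameters $\lambda,\xi,b,\theta$ through
$$f_1\perp\Phi,\ yR,\qquad f_2\perp\Lambda R,\ \Lambda^2R. \tag{10}$$
The Jacobian is invertible because $\langle R,\Lambda R\rangle=0$, $\langle y^2R,\Lambda R\rangle=-\mu$ and $\langle R,\Lambda^2R\rangle\neq0$. Alternatively, we may set $b\equiv0$ and drop the condition $f_2\perp\Lambda R$.

With $ds=dt/\lambda^2$, equation (1) becomes
$$iw_s=\mathcal N+m_1w+im_2\Lambda w+m_3(iw'+byw)+m_4y^2w+\mathcal R, \tag{11}$$
where
$$\mathcal N=-\tfrac12w''+\tfrac18w-\kappa|w|^4w,\qquad \mathcal R=\left[\lambda^2V+\lambda\beta^2g|w|^2+(\beta^4k+\kappa)|w|^4-i\beta_s/\beta\right]w,$$
$$m_1=\theta_s-\tfrac18,\quad m_2=b+\lambda_s/\lambda,\quad m_3=\xi_s/\lambda,\quad m_4=bm_2-\tfrac12(b_s+b^2).$$
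We only test (11) against fixed exponentially decaying functions, and bounds on $\mathcal R$ are meant in that sense.

Put $n^2=\|\varepsilon'\|^2+|\varepsilon(0)|^2$, so that $|\varepsilon|\le Cn(1+|y|)^{1/2}$. When $\mathcal R=O(\lambda)$, differentiating (10) gives
$$|m_i|\le C(n+\lambda). \tag{12}$$
Direct expansion also gives
$$E_c(v)=\tfrac\mu2b^2-\tfrac14\langle f_1,R\rangle+b^2\langle f_1,y^2R\rangle+\tfrac12\|\varepsilon'\|^2-\kappa\int R^4(5f_1^2+f_2^2)+O\!\left(\int R^3|\varepsilon|^3+|\varepsilon|^6\right). \tag{13}$$

#### 3.2.2. Collapse beyond the boundary

Choose $x_0$ with $k(x_0)<-\kappa$, and take $\beta=(\kappa/|k(\xi)|)^{1/4}<1$ and $\Phi=\Lambda R$. Fix a small $\eta$, and then a much smaller $\lambda_0$. Let $\chi$ be a cutoff, even about $x_0$, equal to $1$ for $|x-x_0|\le2$ and to $0$ for $|x-x_0|\ge3$.

Start from $\xi=x_0$, $\lambda=\lambda_0$, $b=\eta^2$ and $w=(1+\tau)R$. To restore norm one, add a multiple of a fixed real normalized function, bounded by $\eta^2$ and supported in $|x-x_0|>3$. We have
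$$E_c\big((1+\tau)e^{-iby^2/2}R\big)=(1+\tau)^2\left(\tfrac1{16}+\tfrac\mu2b^2\right)-\tfrac1{16}(1+\tau)^6,$$
so some $\tau=O(\eta^4)$ gives $E=0$. We consider all normalized data in a small neighbourhood, where $|E|\le1$ and $|\int\chi^2j|\le1$.

We claim that, throughout the lifespan,
$$|b|+\|\varepsilon'\|+\sup_I\|\varepsilon\|_{L^2(I)}\le\eta,\qquad \lambda\le\lambda_0^{1/2}(1+s)^{-2}, \tag{14}$$
where $I$ runs over $y$-intervals of length $1/\lambda$. This proves (b), since then $t=\int\lambda^2ds\le\lambda_0$. By continuity, it suffices to assume (14) and improve it.

*Conservation laws.* Under (14), estimate (12) holds and $|\xi-x_0|\le C\lambda_0^{1/2}$. Summing the Sobolev inequality over the intervals $I$ gives $\int|\varepsilon|^6\le C\eta^4(n^2+\lambda^2)$. Energy conservation then gives $E_c(v)=O(\lambda+\eta n^2)$. By (13), $\langle f_1,R\rangle=O(b^2+n^2+\lambda)$.

Identity (2) gives $|\int\chi^2j|\le C(1+s)$. Expanding this local momentum, and testing the imaginary part of (11) with $yR$, we find
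$$|\langle f_2,R'\rangle|+|m_3|\le C(\eta n+\lambda^{1/2}).$$
Hence (MR) gives $\mathcal H(\varepsilon)\ge cn^2-C(b^4+\lambda)$.

*The width.* Eliminating $\langle f_1,R\rangle$ by (13), we obtain
$$\begin{aligned}\langle\mathcal N,\Lambda R\rangle&=-\tfrac14\langle f_1,R\rangle-\kappa\int R^3\Lambda R\,(10f_1^2+2f_2^2)+O(n^3)\\&=-\tfrac\mu2b^2-\mathcal H(\varepsilon)+O(\eta n^2+b^2n+\lambda).\end{aligned}$$
Now test the real part of (11) with $\Lambda R$. The terms in $m_1$ and $m_2$ vanish by (10), leaving
$$(\mu+O(n))\,m_4=\langle\mathcal N,\Lambda R\rangle+O(|m_3|n+\lambda).$$
The terms in $b^2$ cancel, and so $b_s-2bm_2\ge cn^2-C(b^4+\lambda)$.

Testing the imaginary part with $y^2R$ gives $m_2=\nu_s+O(n^2+\lambda)$, where $\nu=-\langle f_1,y^2R\rangle/\mu=O(\eta)$. For $B=be^{-2\nu}$ we therefore have
$$B_s\ge cn^2-C(B^4+\lambda),\qquad(\ln\lambda-\nu)_s=-b+O(n^2+\lambda).$$
The first inequality gives $B\ge\frac12\eta^2(1+s)^{-1/3}$ by comparison. It also gives $\int n^2ds\le C+C\int b^4ds$. The second relation then yields $\lambda\le C\lambda_0\exp(-c\eta^2s^{2/3})$, which improves the second bound in (14).

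*The remainder.* The norm in any smooth window of unit size changes by at most $C\int\lambda\,ds\le C\lambda_0^{1/2}$. It thus stays $O(\eta^4)$ in windows away from $x_0$, and $\int\chi^2|v|^2-1=O(\eta^4)$. Adding one eighth of this last quantity to (13) cancels the term $\frac14\langle f_1,R\rangle$:
$$\tfrac\mu2b^2+\mathcal L(\chi\varepsilon)+\tfrac12\int(1-\chi^2)|\varepsilon'|^2=O(\eta^3).$$
By (W), the first quantity in (14) is $O(\eta^{3/2})$. This proves (b).

#### 3.2.3. A virial inequality on the boundary

Let $\delta=\delta_c$, $\beta=1$ and $c_0=\delta_c/\pi^2=3/(8\sigma)$. Both constructions below satisfy
$$\|\varepsilon\|_{H^1}=O(\lambda),\qquad b^2=O(\lambda),\qquad \mathcal R=-\delta_c\lambda R^3+m_0\Phi+O(\lambda^{3/2}),\quad m_0=O(\lambda), \tag{15}$$
with either $\Phi=y^2R$, or $\Phi=R^5$ and $b\equiv0$. Put
$$\ell=2\delta_c\langle f_1,R^3\rangle/\lambda,\qquad D=\mathcal L(\varepsilon)/\lambda^2-\ell.$$
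Then $\frac{\delta_c}2\int|u|^4=c_0/\lambda+\ell+O(\lambda)$. The normalization gives $2\langle f_1,R\rangle=-\|\varepsilon\|^2$. Hence (13) and (W) yield
$$E_c(u)-\tfrac{\delta_c}2\int|u|^4=\frac{\mu b^2}{2\lambda^2}-\frac{c_0}\lambda+D+O(\lambda^{1/2}),\qquad D\ge c\,\frac{\|\varepsilon\|_{H^1}^2}{\lambda^2}-C. \tag{16}$$
For small $\lambda$, the last two constants do not depend on those in (15).

By (W) and the Lax–Milgram lemma, there is a real, even, exponentially decaying $\zeta\perp R,\Phi$ with
$$L_+\zeta-\delta_cR^3\in\mathrm{span}(R,\Phi).$$
For $\Phi=y^2R$ this corresponds to the first profile correction of [9]. Set $A=\langle L_+\zeta,\zeta\rangle=\delta_c\langle R^3,\zeta\rangle$ and $Z=2\lambda\langle f_2,\zeta\rangle=O(\lambda^2)$.

Suppose $0\le\chi\le1$, $\chi=1$ for $|y|\le\lambda^{-1/4}$, and $|\chi_y|\le C\lambda^{1/4}$. We claim that
$$\int\chi^2\left(|u'|^2-\tfrac{2\kappa}3|u|^6-\tfrac{\delta_c}2|u|^4\right)+\dot Z\ \ge\ \frac{\mu b^2}{\lambda^2}-\frac{c_0}\lambda-C\lambda^{1/4}. \tag{17}$$

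To prove this, repeat the expansion (13) with the weight $\chi^2$. Since $\|\varepsilon\|\ge\|\chi\varepsilon\|$,
$$\int\chi^2\left(\tfrac12|v'|^2-\tfrac\kappa3|v|^6\right)\ge\tfrac\mu2b^2+\mathcal L(\chi\varepsilon)-C\lambda^{9/4}.$$
We have $\langle\chi\varepsilon_1-\lambda\zeta,R\rangle=O(\lambda^{3/2})$, so (W) gives $\mathcal L(\chi\varepsilon-\lambda\zeta)\ge-C\lambda^{5/2}$. Expanding the square,
$$\mathcal L(\chi\varepsilon)\ge\lambda^2(\ell-A)-C\lambda^{5/2}.$$
The integral in (17) is thus at least $\mu b^2/\lambda^2-c_0/\lambda+\ell-2A-C\lambda^{1/4}$.

Next test the real part of (11) with $\zeta$. The leading terms in $m_0,m_1,m_4$ drop out, and (12) gives
$$-\partial_s\langle f_2,\zeta\rangle=\lambda(\ell/2-A)+O(\lambda^{3/2}).$$
Since $\dot\lambda=O(\lambda^{-1/2})$, it follows that $\dot Z=2A-\ell+O(\lambda^{1/2})$. Adding the two estimates proves (17).

Following Merle [16], we now construct solutions that emerge from a nearly singular state, and reverse time afterwards. Raphaël and Szeftel [7] combine energy with a localized virial in such constructions. Here (17) makes a high-order approximate solution unnecessary.

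#### 3.2.4. Repulsive modulation: ejection to infinity

Now $g=-\delta_c+h(x)$, with $h=\gamma_1G>0$. Let
$$X=\int x|\phi|^2,\qquad P=\dot X,\qquad S=\int(x-X)^2|\phi|^2.$$
Up to a phase, $u(z,t)=e^{-iPz}\phi(X+z,t)$ solves (1) with translated couplings and potential $V(X+z)+\dot Pz$. We decompose $u$ with $b\equiv0$ and $\Phi=R^5$.

Below, $h$ without an argument means $h(X)$. Define
$$\bar\lambda=\frac{\sigma h}{3\delta_c},\qquad U=\frac{c_0}{2\bar\lambda},\qquad r=\frac{\bar\lambda}\lambda,\qquad c_1=\frac{3\delta_c}{\pi^2\sigma}.$$
To leading order, $\bar\lambda$ and $U$ are the width and binding energy of a soliton at $X$.

At $t=0$ take $X=X_n\to\infty$, $P=-\sqrt{2U}$ and $u=\bar\lambda^{-1/2}R(z/\bar\lambda)$. We fix a large $K$, and then a large $X_*$, both independent of $n$. We claim that, while $X\ge X_*$,
$$\|\varepsilon\|_{H^1}^2/\lambda^2+U(r-1)^2\le K,\qquad S\le h. \tag{18}$$
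Assume (18). Then $r=1+O(h^{1/2})$, so $\lambda$ is comparable to $h$.

*Moments.* The identity $\int z|u|^2=0$ gives $\xi=-\lambda\int y(|w|^2-R^2)$. Therefore $|\xi|\le\|\varepsilon\|(\sqrt S+|\xi|+C\lambda)$, and $\xi=O(h^{3/2})$. It follows that
$$\int_{|z|\le1}zF=O(h^{-1/2}),\quad\int_{|z|\le1}z^2F=O(1),\quad\int_{|z|>1}F=O(h^3),\quad\int_{|z|>1}|u|^2=O(h^2). \tag{19}$$
For $|z|\le1$, the first three derivatives of $h(X+z)$ are $O(X^3e^Xh)$. By Taylor's formula, $h(X+z)$ and $h'(X+z)$ may be frozen at $z=0$ in integrals against $F$, with error $O(h^{1/4})$. Since $f_1\perp R^5$,
$$\tfrac{\sigma h}3\int|u|^6=Ur^2+O(h),\qquad \tfrac h2\int|u|^4=c_1+O(h^{1/2}).$$
Identity (2) for $\phi$ with $a=1$ now gives
$$\dot P+V'(X)=X(Ur^2+c_1)+O(h^{1/4}). \tag{20}$$
In particular $\dot P=O(X/h)$, and (15) holds with $m_0=\sigma h$.

*Energy.* Using (16) and $c_0/\lambda=2Ur$, we get
$$E=\mathcal K+D+U(r-1)^2+c_1+O(h^{1/4}),\qquad \mathcal K=\tfrac12P^2+V(X)-U. \tag{21}$$
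The initial data give $E=O(1)$. Hence $P^2=2U+O(1)$, and $P$ stays negative. Put $\omega=\dot h/h=-XP$, which is comparable to $Xh^{-1/2}$. Since $\dot U=-\omega U$, equation (20) gives
$$\dot{\mathcal K}=\omega\left(U-Ur^2-c_1+O(h^{1/4})\right). \tag{22}$$

*Virial.* Let $\chi(z)$ be a fixed even cutoff equal to $1$ on $[-1,1]$. Put $a=\int_0^z\chi^2$ and $J=\int aj+Z$, where $j$ is the current of $u$. Since $E_c(u)=O(1)$ and $\|au\|=O(h)$, inequality (4) gives $J=O(h)$.

Apply (2) to $u$. The inertial force contributes $O(Xh^{1/2})$, because
$$\int a|u|^2=\int(a-z)|u|^2=O(h\sqrt S).$$
By (18) and (19), the terms containing $a'''$, $V'$ and $h'$ are $O(h^{1/4})$. The terms containing $h(X+z)$ equal $2Ur^2+c_1+O(h^{1/4})$. With (17) we obtain
$$\dot J\ge2Ur^2-2Ur+c_1-Ch^{1/4}\ge Ur^2-U+c_1-Ch^{1/4}.$$
Comparison with (22) gives $\dot{\mathcal K}+\omega\dot J\ge-C\omega h^{1/4}$. Also $\dot\omega J=O(X^2)=O(\omega h^{1/4})$. We arrive at the monotonicity formula
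$$\frac d{dt}\left(\mathcal K+\omega J\right)\ge-C\,\frac d{dt}h^{1/4}. \tag{23}$$

*Closing the estimates.* Since $\omega J=O(Xh^{1/2})$, formula (23) gives $\mathcal K(t)\ge\mathcal K(0)-Ch^{1/4}$. Initially $D=0$ and $r=1$, so (21) gives
$$D+U(r-1)^2\le Ch^{1/4}\le1.$$
By (16), this improves the first bound in (18) when $K$ is large. The elapsed time is
$$t=\int_X^{X_n}\frac{1+O(h)}{\sqrt{2U}}\,dX\le\frac{C\sqrt h}X. \tag{24}$$
Inequality (4) with $a=z$ gives $|d\sqrt S/dt|\le C$. Hence $\sqrt S\le Ch+C\sqrt h/X$, which improves the second bound. This proves (18).

*The limit.* The $n$th solution $\phi_n$ reaches $X_*$ at a time $t_n$. By (24), a subsequence satisfies $t_n\to T\in(0,\infty)$. The functions $\overline{\phi_n(t_n-t)}$ solve (1). Their initial values are bounded in $H^1$ and have bounded second moments, so a subsequence converges in $L^2$ to a normalized $H^1$ function.

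By (18) and (24), these solutions are uniformly bounded in $H^1$ on each interval $[0,T']$ with $T'<T$. Differences of such solutions obey Gronwall's inequality in $L^2$. They therefore converge to an $H^1$ solution on $[0,T)$, which inherits (18), the bound on $\xi$, and
$$T-t\sim\int_X^\infty\frac{dX}{\sqrt{2U}}\sim\frac2{X\sqrt{2U}}.$$
Since $U\propto e^{X^2/2}$, we get $X^2\sim4|\ln(T-t)|$ and $\lambda\sim c_0/(2U)\sim c_0X^2(T-t)^2/4$. This is (8).

#### 3.2.5. Attractive modulation: collapse at the centre

Now $g=-\delta_c+h(x)$, with $h=\Gamma(1-G)$. We use even solutions, so that $\xi=0$, and take $\Phi=y^2R$. Initially $\lambda=\lambda_n\to0$, $\varepsilon=0$ and $b=-\sqrt{2c_0\lambda_n/\mu}$.

Assume $\|\varepsilon\|_{H^1}^2\le K\lambda^2$ while $\lambda\le\lambda_*$, with $K$ large and $\lambda_*$ small. The energy is $O(1)$, so (13) gives $b^2=O(\lambda)$, and (15) holds with $m_0=0$. By (16),
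$$E=\frac{\mu b^2}{2\lambda^2}-\frac{c_0}\lambda+D+\frac{\sigma\Gamma}6\int y^2R^6+O(\lambda^{1/2}). \tag{25}$$
Thus $b<0$ and $\mu b^2=2c_0\lambda+O(\lambda^2)$. Testing the imaginary part of (11) with $y^2R$ gives $m_2=O(\lambda^2)$. Hence
$$\dot\lambda=\sqrt{2c_0/(\mu\lambda)}\,\big(1+O(\lambda)\big). \tag{26}$$

Define $a$ and $J$ as before, with the cutoff dilated to scale $\lambda^{3/4}$. The terms of $\int aj$ that are linear in $f$ vanish by (10), so
$$J=-\mu b+O(\lambda^{7/4})=\mu\lambda\dot\lambda+O(\lambda^{7/4}).$$
The functions $a_t=O(\lambda^{-3/4})$ and $a_{xxx}=O(\lambda^{-3/2})$ are supported in $|x|\ge\lambda^{3/4}$. There $\int|j|=O(\lambda)$ and $\int|\phi|^2=O(\lambda^2)$. Moreover, $2h-xh'=O(x^4)$. All terms of (2) other than the integral in (17) are therefore $O(\lambda^{1/4})$, and
$$\dot J\ge\frac{J^2}{\mu\lambda^2}-\frac{c_0}\lambda-C\lambda^{1/4}.$$
Consequently
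$$\frac d{dt}\left(\frac{J^2}{2\mu\lambda^2}-\frac{c_0}\lambda\right)\ge-C\,\frac d{dt}\lambda^{1/4}.$$

Together with (25), this gives $D\le C\lambda^{1/4}$, and (16) improves the assumed bound on $\varepsilon$. By (4), $|d\|x\phi\|/dt|\le C\lambda^{-1/2}\le C\dot\lambda$, so the second moments stay bounded. We pass to the limit as in sec. 3.2.4, now at $\lambda=\lambda_*$. Integrating (26) gives (9), which completes the proof of Result 4. ∎

## 4. Conclusion

We have replaced the numerical collapse boundaries of [3] by the exact condition
$$\min(\gamma_0,\ \gamma_0+\gamma_1)\le-\frac{3\pi^2}{8\sigma}.$$
The right side is about $-37.01$ for $\sigma=0.1$, independently of the lattice. On this boundary, an attractive modulation admits collapse at the centre, and a repulsive one admits ejection of the whole condensate to infinity in finite time. Binary interaction alone never causes collapse, so the collapse reported in [3] for $k=0$ cannot be a true singularity of (1). For attractive modulation, Results 2 and 3 turn the observed near balance of $\gamma_0$ and $\gamma_1$ into sharp asymptotic laws.

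Results 1–3 concern global minimizers and do not classify metastable states. We have not decided whether ground states exist exactly at $\delta=\delta_*$. Nor have we decided whether the bound state holds the full norm in the bounded, weakly bound region left out of Result 1(b). The solutions (8) and (9) require exactly critical attraction, and we do not claim that they are stable.
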